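# A short proof of the Stark–Wormald theorem on $H$-free random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stark and Wormald proved that the probability that a moderately sparse random graph $G(n,p)$ or $G(n,m)$ contains no copy of a fixed strictly balanced graph is asymptotic to the exponential of a truncated power series. We give a short, self-contained proof that treats both models together. It uses one bijection, inclusion–exclusion, and an induction on the order of accuracy. It needs no balance assumption and gives an expansion to every order.

## 1. Introduction

We identify a graph $S$ with its edge set. We write $|S|$ for its number of edges and $v(S)$ for the number of vertices incident with them. Fix a graph $H$ with $r\ge2$ edges and no isolated vertices, and put

$$
\chi=\max_{\emptyset\ne J\subsetneq H}\frac{v(H)-v(J)}{|H|-|J|}>0,\qquad N=\binom n2 .
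$$

We consider the *binomial model* $G(n,p)$ and the *uniform model* $G(n,m)$. In the uniform model we put $p=m/N$. In either model, $P(p)$ denotes the probability that the random graph is $H$-free.

**Theorem 1.** *In each model there is a formal power series $F=\sum_{\ell\ge0}c_\ell n^{i_\ell}p^{j_\ell}$, depending only on $H$ and with all $i_\ell,j_\ell$ strictly positive, such that the following holds for every $\varepsilon>0$. The terms with $i_\ell\ge(\chi+\varepsilon)j_\ell$ form a finite, possibly empty, initial segment $0\le\ell\le M_\varepsilon$, and*

$$
P(p)=\exp\Big(\sum_{\ell=0}^{M_\varepsilon}c_\ell n^{i_\ell}p^{j_\ell}+o(1)\Big)
$$

*uniformly for $p=O(n^{-\chi-\varepsilon})$.*

For strictly balanced $H$, this is the main theorem of Stark and Wormald [10, Theorem 1.1].

### Previous results

The inequalities of Harris and of Janson, Łuczak and Ruciński [3] give the asymptotics of $P$ in the binomial model when overlapping copies of $H$ are rare. Frieze [2] obtained Poisson-type formulas somewhat above the appearance threshold. Wormald [11] treated triangles in both models for $p=o(n^{-2/3})$.

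Stark and Wormald [10] classify graphs by their numbers of clusters of overlapping copies of each type. They approximate ratios of class probabilities by several nested inductions, and then sum over the cluster counts one type at a time. A further argument transfers the result to the uniform model.

The simplest earlier proof I know for the binomial model is due to Mousset, Noever, Panagiotou and Samotij [7]. They use the Harris inequality to expand $\log P$ in joint cumulants. Their theorem applies to general binomial random subsets and needs no balance assumption. It does not cover $G(n,m)$, and they describe the computation needed for the transfer as "not at all an easy task". Zhang [12, 13] develops the connection between cumulants and cluster expansions. I know of no earlier proof of the uniform case other than by the method of [10].

For strictly 2-balanced $H$, Jenssen, Perkins, Potukuchi and Simkin [4] reach part of the range $p=\Theta(n^{-\chi})$. They determine the asymptotics of $\log P$ there, rather than those of $P$.

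### What is new

The main contribution is the proof of Theorem 1 in Sections 2–5. It uses no classification of clusters, cumulants, correlation inequalities or local limit estimates, and no transfer between the models. It relies on no result from the papers above.

The argument also gives a more precise statement. Put

$$
x=n^\chi p,\qquad \mathcal R=\mathbb Q(n)[p].
$$

Thus $\mathcal R$ is the ring of polynomials in $p$ whose coefficients are rational functions of $n$.

**Theorem 2.** *In each model, for every integer $k\ge0$ there is $L_k\in\mathcal R$ such that*

$$
\log P(p)=L_k(n,p)+O(Np\,x^k)
$$

*uniformly for all sufficiently large $n$ and $0\le x\le 1/(10r)$.*

For $p=O(n^{-\chi-\varepsilon})$, this gives accuracy to any desired power of $1/n$. Stark and Wormald suggested that such accuracy should be attainable, but did not prove it. In Section 6 we identify the approximating polynomials explicitly.

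### Sources of the ideas

The recursion below is a form of the Kirkwood–Salsburg equations of statistical mechanics [5, 9]. See [1] for a version with a fixed number of particles, and [8] for many-body interactions. Recovering $\log P$ by integrating an edge probability, or by counting the edges that can be added, is standard; compare [4, 6]. Estimating ratios recursively is also the starting point of [10, 11]. The simplification here comes from applying the recursion to the probabilities of fixed subgraphs in a random *$H$-free* graph, and iterating it only finitely many times.

## 2. Adding one edge

Call $p$ *admissible* if $0\le x\le1/(10r)$ and, in the uniform model, $Np$ is an integer. In particular, $p\le x\le1/20$. In Sections 2–4, all $O(\cdot)$ bounds hold uniformly over admissible $p$ for sufficiently large $n$. The implied constants and the lower bound on $n$ may depend on $H$, on $k$, and on any fixed graphs involved. A *fixed* graph is a finite graph on the positive integers that does not depend on $n$.

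Let $G$ be the random graph **conditioned on being $H$-free**. Call an edge $e$ of $K_n$ *open* if $e\notin G$ and $G+e$ is $H$-free. For $S\subseteq K_n$ and $e\notin S$, define

$$
\rho_p(S)=\Pr(S\subseteq G),\qquad
\alpha_p(S,e)=\Pr(S\subseteq G\text{ and }e\text{ is open}).
$$

These quantities are invariant under relabelling the vertices. In particular, $\alpha_p:=\alpha_p(\emptyset,e)$ does not depend on $e$.

The *blockers* of $e$ are the set $\{e\}$ and the sets $C-e$, where $C$ is a copy of $H$ in $K_n$ containing $e$. Since $G$ is $H$-free, $e$ is open exactly when $G$ contains no blocker of $e$.

Adding $e$ is a bijection from the $H$-free graphs that contain $S$ and have $e$ open to the $H$-free graphs that contain $S+e$. This gives the basic identity

$$
\rho_p(S+e)=p\,\frac{\alpha_{p-\delta}(S,e)}{\beta_{p-\delta}}\qquad(p>0),
\tag{1}
$$

where

$$
(\delta,\beta_p)=
\begin{cases}
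(0,\ 1-p)&\text{in the binomial model},\\
(1/N,\ \alpha_p)&\text{in the uniform model}.
\end{cases}
$$

Indeed, in the binomial model, adding an edge multiplies the probability of a graph by $p/(1-p)$.

In the uniform model, let $Z_m$ be the number of $H$-free graphs on $[n]$ with $m$ edges. Suppose for now that $Z_{m-1}>0$ and $\alpha_{p-\delta}>0$. Counting $H$-free graphs with one marked edge gives

$$
mZ_m=N\alpha_{p-\delta}Z_{m-1}.
\tag{2}
$$

Hence $Z_m>0$. The bijection gives $Z_m\rho_p(S+e)=Z_{m-1}\alpha_{p-\delta}(S,e)$, and (1) follows. The next lemma shows that the two positivity assumptions always hold in our range.

**Lemma 3.** *For every admissible $p$ we have $P(p)>0$,*

$$
\rho_p(S)\le(2p)^{|S|}\quad\text{for all }S,
\tag{3}
$$

*and*

$$
1-\alpha_p\le5rx\le\tfrac12.
\tag{4}
$$

*Proof.* First, (3) implies (4) at the same value of $p$. At most $2rn^{v(H)-2}$ copies of $H$ contain $e$. Taking $J$ to be one edge in the definition of $\chi$ gives $v(H)-2\le\chi(r-1)$. A union bound over the blockers therefore gives

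$$
1-\alpha_p\le2p+2rn^{v(H)-2}(2p)^{r-1}\le2x+2r(2x)^{r-1}\le5rx .
$$

The lemma is trivial at $p=0$. In the binomial model $P(p)>0$, and (1) gives $\rho_p(S+e)\le2p\,\rho_p(S)$, which implies (3).

In the uniform model, use induction on $m$. If the lemma holds for $m-1$, then $Z_{m-1}>0$ and $\alpha_{p-\delta}\ge1/2$. So $Z_m>0$ by (2), and (1) gives

$$
\rho_p(S+e)\le2p\,\rho_{p-\delta}(S)\le(2p)^{|S|+1}.\qquad\square
$$

## 3. The induction

Write $f\in\mathcal R+O(\eta)$ if there is a single $Q\in\mathcal R$ such that $f=Q(n,p)+O(\eta)$.

Inclusion–exclusion expresses $\alpha$ in terms of $\rho$, while (1) expresses $\rho$ in terms of $\alpha$. Each round of these two substitutions improves the error by a factor of $x$.

**Proposition 4.** *For every integer $k\ge0$:*

- $(A_k)$ *For every fixed $S$, we have $\rho_p(S)\in\mathcal R+O(n^{-\chi|S|}x^k)$.*
- $(B_k)$ *For every fixed $S$ and fixed $e\notin S$, we have $\alpha_p(S,e)\in\mathcal R+O(n^{-\chi|S|}x^k)$.*

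*Proof.* By (3), $(A_0)$ holds with the zero polynomial. We show that $(A_k)\Rightarrow(B_k)\Rightarrow(A_{k+1})$.

**Step 1: $(A_k)$ implies $(B_k)$.** Relabel so that $S+e$ has vertex set $[v]$. For a set $\mathcal B$ of blockers of $e$, put

$$
T=T(\mathcal B)=S\cup\bigcup_{B\in\mathcal B}B.
$$

If $T$ has $w$ vertices outside $[v]$, then

$$
w\le\chi\,(|T|-|S|).
\tag{5}
$$

To see this, start from $S+e$ and add the blockers one at a time. The blocker $\{e\}$ adds nothing. When $C-e$ is added, let $J$ be the set of edges of $C$ already present. It is nonempty, since it contains $e$. We add $|C|-|J|$ edges and at most $v(C)-v(J)\le\chi(|C|-|J|)$ vertices. All added edges lie in $T\setminus S$, so summing proves (5).

Let $Y$ be the number of blockers of $e$ contained in $G$. For $t\ge1$ we have Bonferroni's inequality

$$
\Big|\mathbf 1_{Y=0}-\sum_{j<t}(-1)^j\binom Yj\Big|\le\binom Yt .
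$$

(The left side is $0$ if $Y=0$, and $\binom{Y-1}{t-1}$ otherwise.) Multiply by $\mathbf 1_{S\subseteq G}$ and take expectations to obtain

$$
\Big|\alpha_p(S,e)-\sum_{j<t}(-1)^j\sigma_j\Big|\le\sigma_t,
\qquad\text{where }\ \sigma_j=\sum_{|\mathcal B|=j}\rho_p(T(\mathcal B)).
\tag{6}
$$

Group the sets $\mathcal B$ by the vertices they use outside $[v]$. By symmetry,

$$
\sigma_j=\sum_{w=0}^{j\,v(H)}\ \sum_{\mathcal B\in\mathcal I_{j,w}}\binom{n-v}{w}\rho_p(T(\mathcal B)),
\tag{7}
$$

where $\mathcal I_{j,w}$ consists of the sets of $j$ blockers whose vertices outside $[v]$ are exactly $v+1,\dots,v+w$. For fixed $j$ and large $n$, the index sets in (7) are finite and independent of $n$. So (7) involves only finitely many fixed graphs $T$. By (5), each coefficient $\binom{n-v}{w}$ is a polynomial in $n$ whose value is at most $n^{\chi(|T|-|S|)}$.

Take $t=2^k$. A graph $T$ containing $t$ distinct blockers has at least $2^k$ subsets, and hence at least $k$ edges. By (3), each term of (7) with $j=t$ is therefore at most

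$$
n^{\chi(|T|-|S|)}(2p)^{|T|}=n^{-\chi|S|}(2x)^{|T|}\le n^{-\chi|S|}(2x)^k.
$$

Thus $\sigma_t=O(n^{-\chi|S|}x^k)$.

For $j<t$, replace each $\rho_p(T)$ in (7) by its approximation from $(A_k)$. The result lies in $\mathcal R$, and each replacement causes an error

$$
O\big(n^{\chi(|T|-|S|)}\cdot n^{-\chi|T|}x^k\big)=O(n^{-\chi|S|}x^k).
$$

Now (6) gives $(B_k)$.

**Step 2: $(B_k)$ implies $(A_{k+1})$.** Since $\rho_p(\emptyset)=1$, it suffices to consider a graph $S+e$ with $e\notin S$.

In both models $\beta_p\in\mathcal R+O(x^k)$. In the uniform model this is $(B_k)$ for the empty graph. Also $0\le1-\beta_p\le5rx\le1/2$, by (4) and $p\le x$. Hence

$$
\frac1{\beta_p}=\sum_{i<k}(1-\beta_p)^i+O(x^k)\in\mathcal R+O(x^k).
$$

Multiply this approximation by the one in $(B_k)$. Since $1/\beta_p\le2$ and $\alpha_p(S,e)\le\rho_p(S)\le n^{-\chi|S|}$, we obtain $Q\in\mathcal R$ with

$$
\frac{\alpha_p(S,e)}{\beta_p}=Q(n,p)+O(n^{-\chi|S|}x^k).
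$$

If $p>0$ is admissible, then so is $p-\delta$, and its value of $x$ is no larger. So (1) and $p=n^{-\chi}x$ give

$$
\rho_p(S+e)=p\,Q(n,p-\delta)+O\big(n^{-\chi(|S|+1)}x^{k+1}\big).
$$

This also holds at $p=0$, where both sides vanish. Finally, $p\,Q(n,p-\delta)\in\mathcal R$ because $\delta\in\mathbb Q(n)$. This proves $(A_{k+1})$. $\square$

## 4. Proof of Theorem 2

We need only (4) and the case $S=\emptyset$ of $(B_k)$, which says that $\alpha_p\in\mathcal R+O(x^k)$. In both models $P(0)=1$.

**Binomial model.** We have $P(p)=\sum_\Gamma p^{|\Gamma|}(1-p)^{N-|\Gamma|}$, summed over the $H$-free graphs $\Gamma$ on $[n]$. By (1), $\mathbb E|G|=Np\,\alpha_p/(1-p)$. Differentiating gives, for $p>0$,

$$
\frac{d}{dp}\log P(p)=\frac{\mathbb E|G|-Np}{p(1-p)}
=N\Big(\frac{\alpha_p}{(1-p)^2}-\frac1{1-p}\Big).
\tag{8}
$$

Since $p\le x$, the geometric series gives $1/(1-p)\in\mathcal R+O(x^k)$. So the right side of (8) lies in $\mathcal R+O(Nx^k)$. Integrate from $0$ to $p$. The main term stays in $\mathcal R$, and the error is $O(Np\,x^k)$.

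**Uniform model.** We have $P(m/N)=Z_m/\binom Nm$. Divide (2) by the identity $m\binom Nm=(N-m+1)\binom N{m-1}$, take logarithms and telescope:

$$
\log P(p)=\sum_{s=0}^{m-1}g(s/N),\qquad\text{where }\ g(p)=\log\alpha_p-\log(1-p).
\tag{9}
$$

By (4) and the Taylor series of the logarithm,

$$
g(p)=\sum_{1\le i<k}\frac{p^i-(1-\alpha_p)^i}{i}+O(x^k)\in\mathcal R+O(x^k).
$$

Substitute this into (9). Each power sum $\sum_{s=0}^{m-1}s^j$ is a polynomial in $m=Np$ with rational coefficients, so the main terms sum to an element of $\mathcal R$. The errors sum to $O(mx^k)=O(Np\,x^k)$. $\square$

## 5. Proof of Theorem 1

It remains to assemble the $L_k$ into one series. If $\chi\ge2$, then $Np\to0$ in the range of Theorem 1, so $P\to1$ and $F=0$ works. Assume that $\chi<2$.

Setting $p=0$ in Theorem 2 shows that $L_k(n,0)=0$. Every rational function of $n$ is a polynomial with zero constant term plus $O(1)$. Apply this to the coefficients of $p,p^2,\dots$ in $L_k$. We obtain $L_k=F_k+O(p)$, where $F_k\in\mathbb Q[n,p]$ contains only monomials $n^ip^j$ with $i,j\ge1$.

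If $\kappa>\chi$, $k\ge2/(\kappa-\chi)$ and $p\le n^{-\kappa}$, then $Nx^k\le1$. For such $\kappa$ and $k$, Theorem 2 gives

$$
\log P(p)=F_k(n,p)+o(1)\qquad\text{uniformly for }p\le n^{-\kappa}.
\tag{10}
$$

Let $\kappa\in(\chi,2)$ be irrational, and let $k,k'\ge2/(\kappa-\chi)$. Take $p=\lfloor Nn^{-\kappa}\rfloor/N\sim n^{-\kappa}$, which is allowed in both models. Then $F_k-F_{k'}\to0$ by (10). Since $\kappa$ is irrational, distinct monomials $n^ip^j\sim n^{i-\kappa j}$ have distinct orders of growth and cannot cancel. Hence

$$
F_k\text{ and }F_{k'}\text{ have the same coefficient of }n^ip^j\text{ whenever }i\ge\kappa j.
\tag{11}
$$

We may take $\kappa$ arbitrarily close to $\chi$. So for all $i,j\ge1$ with $i>\chi j$, the coefficient of $n^ip^j$ in $F_k$ has the same value $c_{ij}$ for all large $k$. Define

$$
F=\sum_{j\ge1,\ i>\chi j}c_{ij}n^ip^j .
$$

This series depends only on $H$ and the model.

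Given $\varepsilon>0$, choose an irrational $\kappa$ with $\chi<\kappa<\min(2,\chi+\varepsilon)$, and an integer $k\ge2/(\kappa-\chi)$. By (11), $F$ and $F_k$ have the same terms with $i\ge(\chi+\varepsilon)j$. In particular, $F$ has only finitely many such terms. As this holds for every $\varepsilon$, we can list the nonzero terms of $F$ in nonincreasing order of $i/j$. Those with $i\ge(\chi+\varepsilon)j$ then form an initial segment $0\le\ell\le M_\varepsilon$.

Finally, let $p=O(n^{-\chi-\varepsilon})$. Then (10) applies for large $n$, and each of the finitely many terms of $F_k$ with $i<(\chi+\varepsilon)j$ is uniformly $o(1)$. Dropping these terms proves Theorem 1. $\square$

## 6. An explicit form of the expansion

The proof above is a finite procedure for computing each $L_k$. The following corollary, which is not needed for Theorem 1, gives a direct description. Its hypothesis holds for every connected $H$, since then $\chi\le1$.

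**Corollary 5.** *Suppose that $\chi<2$, and fix $k\ge0$. The following hold uniformly for large $n$ and admissible $p$. In the binomial model,*

$$
\log P(p)=\sum_{j=0}^k\frac{(\log P)^{(j)}(0)}{j!}\,p^j+O(Np\,x^k).
$$

*In the uniform model,*

$$
\log P(m/N)=\sum_{j=0}^k\binom mj\sum_{s=0}^j(-1)^{j-s}\binom js\log P(s/N)+O(mx^k).
$$

In both cases the main term is determined by $n$ and the numbers of $H$-free graphs on $[n]$ with $0,1,\dots,k$ edges.

*Proof.* Put $W=Nn^{-\chi}$, so that $W\to\infty$ and $Np=Wx$. Write

$$
L_k=W\sum_{j=0}^d b_j(n)x^j,
$$

where $d$ does not depend on $n$. By (4), (8) and (9), we have $\log P=O(Np)$. Theorem 2 then shows that $\sum_j b_j(n)x^j=O(1)$ for all admissible $p$.

The corresponding values of $x$ include all multiples of $1/W$ in $[0,1/(10r)]$. Among them are $d+1$ points whose mutual distances are bounded below by a positive constant. Lagrange interpolation at these points gives $b_j(n)=O(1)$ for all $j$. The terms with $j>k$ can therefore be absorbed in the error. So we may assume that $L_k$ has degree at most $k$ in $p$, and that

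$$
E:=\log P-L_k=O(Wx^{k+1}).
$$

In the binomial model, fix a large $n$ and let $p\to0$. Then $E=O(p^{k+1})$, so $L_k$ is the stated Taylor polynomial.

In the uniform model, the stated main term is Newton's formula for the polynomial $I(m)$ of degree at most $k$ that interpolates $\log P$ at $m=0,\dots,k$. Thus $I-L_k$ interpolates $E$ at these points, where $E=O(W^{-k})$ because $x=m/W$. It follows that $I-L_k=O(m^kW^{-k})=O(x^k)$ for $m\ge1$, and $I-L_k=0$ at $m=0$. Hence $\log P-I=O(mx^k)$. $\square$

For example, take $H=K_3$ in the binomial model. Inclusion–exclusion shows that the Taylor series of $\log P$ begins $-\binom n3p^3+6\binom n4p^5$. This agrees with the leading terms $-\frac16n^3p^3+\frac14n^4p^5$ found in [10, 11].
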